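\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathrm O(d)}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathtt x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\argmax}{\operatorname*{argmax}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Varimax rotation of independent factors\\ has no spurious local maxima}
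\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varimax rotation, $\ell^4$ dictionary learning and several standard methods of independent component analysis maximize a sum of quartic forms over the orthogonal group. It has been an open question, even without sampling error, whether this criterion has local maxima other than the true rotation. We show that it has none if the factors are independent and have positive excess kurtosis. In dimension $d$ this property survives perturbations of order $1/d$, and that order is optimal. For sub-Gaussian factors it holds for the sample criterion once $n\ge Cd^3$. Together with the technique of Andresen and Spokoiny (2015) for alternating maximization, this shows that a damped form of the usual rotation algorithm converges to the global maximizer from almost every start. The convergence is eventually linear, and the iterates satisfy a finite sample Fisher expansion. The results extend to the JADE criterion, with kurtoses of either sign, once $n\ge Cd^{7/2}$.
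\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62H25. Secondary 90C26, 62F10, 15A69.

\section{Introduction}

This paper studies the maximization of a random functional over the orthogonal group $\OO$. Let $z_1,\dots,z_n\in\R^d$ be observations that have been centered and whitened. For $U\in\OO$ with rows $u_1^\top,\dots,u_d^\top$ put
\begin{equation}\label{eq:L}
L(U)=\frac14\sum_{i=1}^dT(u_i),\qquad\text{where}\quad
T(u)=\frac1n\sum_{t=1}^n\ip{u}{z_t}^4-3|u|^4 .
\end{equation}
Up to constants, $L$ is the varimax criterion of \citet{Kaiser}, a standard tool of factor analysis. Suppose that the data are linear mixtures of independent factors with excess kurtoses $\kappa_j>0$. In suitable coordinates the population version of $L$ is
\begin{equation}\label{eq:pop}
\frac14\sum_{i,j}\kappa_jU_{ij}^4 .
\end{equation}
Its global maximizers are the signed permutation matrices, and these are the rotations that recover the factors.

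A common way to maximize $L$ is an alternating procedure. Fix a shift $\gamma\ge0$ and set
\[
F(U)=L(U)+\frac\gamma2\|U\|_F^2,\qquad
\mathcal L(U,V)=F(V)+\ip{\nabla F(V)}{U-V}.
\]
If $F$ is convex, then $V=U$ maximizes $\mathcal L(U,\cdot)$. The maximum of $\mathcal L(\cdot,V)$ over $\OO$ is attained at an orthogonal polar factor of $\nabla F(V)$. Alternating between the two blocks gives
\begin{equation}\label{eq:iter}
U_{k+1}\in\argmax_{U\in\OO}\ \ip{\nabla L(U_k)+\gamma U_k}{U},\qquad k=0,1,\dots
\end{equation}
For $\gamma=2$ this is the usual singular value algorithm for varimax. For $\gamma=3$ it is the dictionary learning algorithm of \citet{Zhai}, and for $\gamma=0$ it is symmetric FastICA with the cubic nonlinearity \citep{Hyv}. General shifts appear in \citet{Jennrich}. Three questions arise. Can the procedure be trapped in a local maximum that is not global? How large must $n$ be to exclude this? And do the iterates share the statistical properties of the global maximizer?

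The first question is well understood if the rows are extracted one at a time. On the sphere the kurtosis has no spurious local maxima \citep{DL}. This fact underlies the Gram--Schmidt scheme of \citet{Papadias}, the tensor power method of \citet{AGHKT} and the deflation varimax of \citet{Bing}. \citet{GHJY} designed a different criterion, on a product of spheres, whose local optima are all global. \citet{AY} constructed a polynomial time estimator, with a special initialization, that needs only about $d^2$ observations. None of these results concerns the local maxima of $L$ on $\OO$.

For the simultaneous criterion less is known. Its \emph{global} maximizer has been analysed by \citet{MTNO}, \citet{Zhai} and \citet{RZ}. Monotonicity of \eqref{eq:iter} is treated by \citet{Jennrich} and \citet{Erdogan}. For the population iteration, \citet{OY} and \citet{Zhai} prove local convergence and describe the global behaviour for $d=2$. \citet{Zhai} conjecture global convergence in every dimension. The obstacle is that \eqref{eq:pop} has many critical points, among them all normalized Hadamard matrices, so that a proof by classification is out of reach. To our knowledge spurious local maxima have not been excluded for general $d$, even when all $\kappa_j$ are equal.

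\citet{AS} developed a finite sample method for alternating maximization. Ascent confines the sequence to a local set. On this set the gradient is linearized uniformly, so the first order conditions of the steps become a contracting recursion. The recursion yields a Fisher expansion for the iterates and convergence to the maximizer. Their method requires a good initial guess. We apply it to \eqref{eq:iter} and add a second order argument that removes this requirement.

Our results can be summarized as follows. The function \eqref{eq:pop} has no spurious local maxima in any dimension. With high probability the same holds for $L$ if $n\ge Cd^3$. If moreover $\gamma$ is large enough, then for almost every $U_0$ there are a signed permutation $\Pi$ and an index $k_0$ such that
\[
\|\Pi^\top U_k-I-\xi\|_F\le C\big(d^2/n+\rho^{\,k-k_0}\big),\qquad k\ge k_0 .
\]
Here $\rho<1$, and $\xi$ is the score multiplied by the inverse information. For small shifts we prove less: the sequence converges, and every limit other than a global maximizer is unstable. See Remark~\ref{rem:limits}.

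\subsection{Idea of the proof}

Consider first the toy model $L(U)=\frac14\sum U_{ij}^4$, and let $U$ be a critical point. Rotate all rows in the plane spanned by $u_i$ and the coordinate vector $e_j$. With $p=U_{ij}^2$, the second derivative of $L$ along this rotation is at least
\begin{equation}\label{eq:toy}
3p(1-p)^2-(1-3p)\Big(\sum_{l\ne j}U_{il}^4+\sum_{k\ne i}U_{kj}^4\Big).
\end{equation}
Take the largest $p$ that lies strictly between $0$ and $1$. Each of the two sums is then at most $p(1-p)$, so \eqref{eq:toy} is positive. Hence a local maximizer has only the entries $0$ and $\pm1$.

Sampling error causes two difficulties. First, the curvature found above may be as small as $1/d$, while the error in one particular direction may be $\sqrt d$ times the average error. We therefore average \eqref{eq:toy} over $(i,j)$ with weights adapted to $U$. Our directions are tangential projections of constant matrices, and averaging second variations over such fields is a device known from geometry \citep{LS}. The averaging, together with the first order condition, shows that every row has a dominant entry.

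Second, dominant entries are not enough. For a flat unit vector $v$, each row of $I-2vv^\top$ is close to a coordinate vector, yet the matrix is at distance $2$ from $I$. We exclude such points by a nuclear norm bound, which again comes from the first order condition.

Once we are near a signed permutation we follow \citet{AS}. A uniform bound on the gradient gives a recursion $r_{k+1}\le\rho r_k+(1-\rho)r_\infty$ for the distance to the truth, with $r_\infty$ of the order of the statistical error. The same bound gives linear convergence to the maximizer.

\section{Main results}

\subsection{Conditions}

Let $d\ge2$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norm of a matrix. The symbol $\circ$ denotes entrywise products and powers, and we use Schur's inequality $\|X\circ Y\|\le\|X\|\|Y\|$. The group of signed permutation matrices is $\PP$.

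A quartic form $E$ is identified with its symmetric four-linear form, and $\|E\|=\max_{|u|=1}|E(u)|$. By a theorem of \citet{Banach}, $|E(v_1,\dots,v_4)|\le\|E\|$ for all unit vectors $v_1,\dots,v_4$.

In this section $L(U)=\frac14\sum_iT(u_i)$ for an arbitrary quartic form
\[
T(u)=\sum_{j=1}^d\kappa_j\ip{o_j}{u}^4+E(u),
\]
where $o_1,\dots,o_d$ are the columns of an orthogonal matrix $O$. The problem and the procedure are equivariant under $U\mapsto UO$, so we take $o_j=e_j$. Put $K=\diag(\kappa_j)$, and let $R_0$ be the matrix with entries $E(e_i,e_i,e_i,e_j)$.

\begin{description}
\item[$(\mathbf K)$] It holds $0<\kappa_-\le\kappa_j\le\kappa_+$ for all $j$.
\item[$(\mathbf E)$] It holds $\|E\|\le\eps$ and $\|R_0\|\le\eps$.
\item[$(\mathbf B)$] It holds $d\eps\le c_0$, where $c_0=c_0(\kappa_-,\kappa_+)\in(0,1]$ is a sufficiently small constant.
\end{description}
Unless stated otherwise, $C$ denotes constants that depend only on $\kappa_-$ and $\kappa_+$.

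\subsection{Introduction of the relevant objects}

The Euclidean gradient of $L$ is
\[
G(U)=U^{\circ3}K+R(U),\qquad R(U)_{ij}=E(u_i,u_i,u_i,e_j),\qquad R(I)=R_0 .
\]
Under $(\mathbf E)$ we have, for $U,V\in\OO$,
\begin{equation}\label{eq:R}
\max_i|R(U)^\top e_i|\le\eps,\qquad \|R(U)-R(V)\|_F\le3\eps\|U-V\|_F .
\end{equation}
Let $S(U)=U^\top G(U)$. Let $A$ be skew-symmetric, and let $b_i^\top$ be the rows of $B=UA$. The first two derivatives of $t\mapsto L(Ue^{tA})$ at zero are $\ip{S(U)}{A}$ and
\begin{equation}\label{eq:Q}
Q_U(A)=3\sum_iT(u_i,u_i,b_i,b_i)-\tr\big(S(U)A^\top A\big).
\end{equation}
So $U$ is critical if and only if $S(U)$ is symmetric. We call $U$ \emph{$\alpha$-stationary} if
\[
\tfrac12\|S(U)-S(U)^\top\|_F\le\alpha\qquad\text{and}\qquad Q_U(A)\le\alpha\|A\|_F^2\quad\text{for all skew }A .
\]
A \emph{second order critical point} of a function on $\OO$ is a critical point with negative semidefinite Hessian. Every local maximizer is one, and for $L$ these are the $0$-stationary points. The function $L$, these notions and the procedure \eqref{eq:iter} are invariant under $U\mapsto\Pi U$ for $\Pi\in\PP$.

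Define the local sets
\[
\UU(r)=\{U\in\OO:\|U-I\|_F\le r\},\qquad
\UU_\circ=\bigcup_{\Pi\in\PP}\Pi\,\UU(r_0),\qquad r_0=\frac{\kappa_-}{48\kappa_+}.
\]
Finally define the contraction factor $\rho$ and the skew matrix $\xi$ by
\[
\rho=\frac{\gamma+\kappa_-/4}{\gamma+\kappa_-/2},\qquad
\xi_{ij}=\frac{(R_0)_{ij}-(R_0)_{ji}}{\kappa_i+\kappa_j}.
\]

\subsection{Absence of spurious maxima}

Without perturbation we can allow general weights and exponents.

\begin{theorem}\label{thm:exact}
Let $q\ge3$ and $w_{kl}>0$ for all $k,l$. Then every second order critical point of $U\mapsto\sum_{k,l}w_{kl}|U_{kl}|^q$ on $\OO$ belongs to $\PP$. In particular, every local maximizer of \eqref{eq:pop} is global.
\end{theorem}

\begin{remark}
The theorem also covers the contrast $\sum_ik_i(U)^2$ of \citet{Comon}, where $k_i(U)=\sum_j\kappa_jU_{ij}^4$, if the $\kappa_j$ are nonzero and have a common sign. By convexity of the square, a local maximizer $U$ of this contrast is a local maximizer of $V\mapsto\sum_ik_i(U)k_i(V)$. That function has the positive weights $w_{ij}=k_i(U)\kappa_j$.
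\end{remark}

Our main theorem is the stable version of this result.

\begin{theorem}\label{thm:main}
Assume $(\mathbf K)$, $(\mathbf E)$ and $(\mathbf B)$. There is a matrix $\hat U\in\OO$ with
\[
\|\hat U-I\|_F\le4\sqrt d\,\eps/\kappa_-
\]
such that the second order critical points of $L$ are exactly the matrices $\Pi\hat U$, $\Pi\in\PP$. All of them are global maximizers. Moreover, every $(c_0/d)$-stationary point lies in $\UU_\circ$.
\end{theorem}

\subsection{Statistical properties of the alternating sequence}

\begin{theorem}\label{thm:fisher}
Assume $(\mathbf K)$, $(\mathbf E)$ and $(\mathbf B)$, and let $\gamma\ge0$. Suppose that $U_{k_0}\in\UU_\circ$, which is the case whenever $L(U_{k_0})\ge\max L-c_0$. Then there is $\Pi\in\PP$ such that for all $k\ge k_0$
\begin{align}
\|U_k-\Pi\hat U\|_F&\le2r_0\,\rho^{\,k-k_0},\label{eq:linear}\\
\|\Pi^\top U_k-I-\xi\|_F&\le Cd\eps^2+2r_0\,\rho^{\,k-k_0}.\label{eq:fisher}
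\end{align}
\end{theorem}

\begin{remark}
From any start, the Riemannian trust region method finds an $\alpha$-stationary point in a number of steps that is polynomial in $1/\alpha$ and in bounds on the function and its first three derivatives \citep{BAC}. Take $\alpha=c_0/d$ and continue with \eqref{eq:iter}. By Theorems~\ref{thm:main} and~\ref{thm:fisher}, this approximates the global maximizer in polynomially many iterations without an initial guess.
\end{remark}

\subsection{Convergence to the global maximizer}

We now drop the condition on the starting point. Call $U_*$ \emph{unstable} if it has a neighbourhood that is left for good by sequences \eqref{eq:iter} with starting points arbitrarily close to $U_*$.

\begin{theorem}\label{thm:global}
Assume $(\mathbf K)$, $(\mathbf E)$ and $(\mathbf B)$.
\begin{enumerate}
\item[(a)] Let $\gamma>3\eps$, or let $\gamma=0$ and $E=0$. Then every sequence \eqref{eq:iter} converges to a critical point of $L$. The limit is a global maximizer or it is unstable.
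\item[(b)] Let $\gamma>\kappa_++\sqrt d\,\eps$. Then for Haar almost every $U_0$ the sequence converges to a global maximizer, and \eqref{eq:linear} and \eqref{eq:fisher} hold with some finite $k_0$.
\end{enumerate}
\end{theorem}

For the population version of symmetric FastICA the signs of the kurtoses do not matter.

\begin{corollary}\label{cor:fastica}
Let $\gamma=0$, $E=0$ and $\kappa_j\ne0$ for all $j$. Put $Z=\diag(\operatorname{sign}\kappa_j)$. Then $U_kZ^k$ obeys \eqref{eq:iter} with the weights $|\kappa_j|$. It converges from every start, and its limit lies in $\PP$ or is unstable.
\end{corollary}

\begin{remark}\label{rem:limits}
For large $n$, part (b) covers the classical varimax algorithm if $\kappa_+<2$, and the dictionary learning algorithm of \citet{Zhai} if $\kappa_+<3$. For larger kurtoses it requires a larger shift. We do not prove that the unstable limits attract only a null set when $\gamma$ is small. So the almost sure convergence conjectured by \citet{Zhai} is obtained for the damped iteration, while for the undamped one we obtain part (a). We also have no bound on $k_0$ for a random start.
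\end{remark}

\subsection{Critical dimension}

The order $1/d$ in condition $(\mathbf B)$ cannot be improved.

\begin{proposition}
Let $d\ge8$ be a power of two and $K=I$. There is a form $E$ that satisfies $(\mathbf E)$ with $\eps=3/d$ and for which $L$ has a strict local maximizer that is not global.
\end{proposition}

\begin{proof}
Take $H\in\OO$ with entries $\pm d^{-1/2}$ and rows $h_i^\top$, and put $E(u)=\eps\sum_i\ip{h_i}{u}^4$. Then $\|E\|=\eps$ and $R_0=(\eps/d)I$. The matrix $S(H)=(1/d+\eps)I$ is symmetric. Since $\ip{h_i}{b_i}=0$, formula \eqref{eq:Q} gives $Q_H(A)=(2/d-\eps)\|A\|_F^2$, which is negative definite. But $L(H)=1<d/4\le L(I)$.
\end{proof}

In the sampling model below, $\eps$ is of order $\sqrt{d/n}$. The number of parameters is $p^*=d(d-1)/2$. The maximizer has error of order at most $\sqrt{p^*/n}$, and there are no spurious maxima, as soon as $(p^*)^{3/2}/n$ is small. The remainder $d\eps^2$ in \eqref{eq:fisher} is small compared with $n^{-1/2}$ if $(p^*)^2/n$ is small, which is the ratio that appears in \citet{AS}. The proposition concerns worst case perturbations. We do not claim that $d^3$ observations are necessary in the sampling model.

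\section{Application to independent factors}

Consider the model
\[
X_t=\mu+\Psi f_t,\qquad t=1,\dots,n,
\]
with unknown $\mu\in\R^d$ and an unknown invertible matrix $\Psi$.

\begin{description}
\item[$(\mathbf{Cond}_f)$] The $f_t$ are independent copies of a vector $f$ with independent components $f^{(j)}$. These have mean zero and variance one, and $\|f^{(j)}\|_{L^q}\le\nu\sqrt q$ for all $q\ge2$. The excess kurtoses $\kappa_j=\EE(f^{(j)})^4-3$ satisfy $|\kappa_j|\ge\kappa_->0$.
\end{description}
The standardized Bernoulli--Gaussian coefficients of dictionary learning, with a fixed sparsity level, are an example with $\kappa_j>0$.

Let $\hat\Sigma$ be the sample covariance of the $X_t$, with divisor $n$. Put $z_t=\hat\Sigma^{-1/2}(X_t-\bar X)$ and define $T$ by \eqref{eq:L}, so that $T$ is the fourth sample cumulant of the $z_t$. Replacing $T$ by the quartic form
\[
T^J(u)=\|T(u,u,\cdot,\cdot)\|_F^2
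\]
turns $L$ into the JADE criterion of \citet{CS}.

\begin{proposition}\label{prop:sample}
Assume $(\mathbf{Cond}_f)$ and let $\xx\ge1$. There are constants $C_1,C_2$, depending only on $\nu$ and $\kappa_-$, such that the following holds with probability at least $1-e^{-\xx}$, for a suitable random frame $O$.
\begin{enumerate}
\item[(a)] Let all $\kappa_j$ be positive and $n\ge C_1(d+\xx)^3$. Then $T$ satisfies $(\mathbf K)$, $(\mathbf E)$ and $(\mathbf B)$ with $\eps=C_2\sqrt{(d+\xx)/n}$. Every local maximizer $U$ of the varimax criterion is global, and
\[
\min_{\Pi\in\PP}\|U\hat\Sigma^{-1/2}\Psi-\Pi\|_F\le C_1\sqrt{d(d+\xx)/n}.
\]
\item[(b)] Let the signs of the $\kappa_j$ be arbitrary and $n\ge C_1(d+\xx)^{7/2}$. Then $T^J$ satisfies $(\mathbf K)$, $(\mathbf E)$ and $(\mathbf B)$ with the weights $\kappa_j^2$. Every local maximizer of the JADE criterion is global.
\end{enumerate}
In both cases Theorems~\ref{thm:fisher} and~\ref{thm:global} apply to the corresponding sequence \eqref{eq:iter}.
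\end{proposition}

The proof is given in Section~\ref{sec:dev}.

\section{Proof of Theorems~\ref{thm:exact} and~\ref{thm:main}}

We first compute the second variation in the test directions, which proves Theorem~\ref{thm:exact}. Then we show that stationary points lie in the local set. Finally we show that this set contains one critical point up to symmetry. Throughout, $P=U\circ U$. All row and column sums of $P$ equal one.

\subsection{The test directions}

For a matrix $X$ write
\[
\chi_{ij}(X)=\sum_{l\ne j}U_{il}X_{il}+\sum_{k\ne i}U_{kj}X_{kj}.
\]

\begin{lemma}\label{lem:test}
Let $U\in\OO$, $A=u_ie_j^\top-e_ju_i^\top$, $B=UA$ and $p=P_{ij}$. Then $\|A\|_F^2=2(1-p)$, and the following holds.
\begin{enumerate}
\item[(a)] If $U^\top X$ is symmetric, then $\tr(U^\top XA^\top A)=\chi_{ij}(X)$.
\item[(b)] If $N$ has nonnegative entries, then $\sum_{k,l}N_{kl}B_{kl}^2\ge N_{ij}(1-p)^2+p\,\chi_{ij}(N\circ U)$.
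\end{enumerate}
\end{lemma}

\begin{proof}
We have $A^\top A=e_je_j^\top+u_iu_i^\top-U_{ij}(e_ju_i^\top+u_ie_j^\top)$, whose trace is $2-2p$. Let $S=U^\top X$ be symmetric. Since $u_i^\top S=e_i^\top X$,
\[
\tr(SA^\top A)=S_{jj}+u_i^\top Su_i-2U_{ij}\,u_i^\top Se_j
=\sum_kU_{kj}X_{kj}+\sum_lU_{il}X_{il}-2U_{ij}X_{ij}.
\]
This is (a). Next, $B=e_ie_j^\top-(Ue_j)u_i^\top$. Hence $B_{ij}=1-p$, while $B_{il}^2=pP_{il}$ for $l\ne j$ and $B_{kj}^2=pP_{kj}$ for $k\ne i$. Dropping the remaining entries gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Divide the function by $q$. It is twice continuously differentiable, and its gradient is $N\circ U$ with $N_{kl}=w_{kl}|U_{kl}|^{q-2}$. Its second derivative along $Ue^{tA}$ is
\[
(q-1)\sum_{k,l}N_{kl}B_{kl}^2-\tr\big(U^\top(N\circ U)A^\top A\big).
\]
Let $U\notin\PP$ be critical, so that $U^\top(N\circ U)$ is symmetric. Among the entries with $0<P_{ij}<1$ choose one with the largest $N_{ij}$. Every other nonzero entry of $P$ in row $i$ or column $j$ also lies in $(0,1)$. Therefore $\sigma=\chi_{ij}(N\circ U)$ satisfies $0\le\sigma\le2N_{ij}(1-p)$. By Lemma~\ref{lem:test} the second derivative in the test direction is at least
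\[
(q-1)N_{ij}(1-p)^2-\big(1-(q-1)p\big)\sigma .
\]
This is positive if $(q-1)p\ge1$. Otherwise it is at least $N_{ij}(1-p)\{q-3+(q-1)p\}>0$. So $U$ is not second order critical. The last claim follows because \eqref{eq:pop} is constant on $\PP$.
\end{proof}

\subsection{Localization of stationary points}

We first record a form of the first order condition. For $U\in\OO$ write
\[
U=I+\Omega-Y,\qquad \Omega=\tfrac12(U-U^\top),\qquad Y=\tfrac12(U-I)^\top(U-I).
\]
If $U^\top(K+\Xi)$ is symmetric, then substituting for $U$ in $U^\top K-KU=\Xi^\top U-U^\top\Xi$ gives
\begin{equation}\label{eq:lyap}
K\Omega+\Omega K=KY-YK+U^\top\Xi-\Xi^\top U .
\end{equation}
The equation $K\Omega+\Omega K=X$ has the unique solution $\Omega=\int_0^\infty e^{-tK}Xe^{-tK}dt$. So the norm of $\Omega$ is at most $1/(2\kappa_-)$ times that of $X$, both for $\|\cdot\|_F$ and for $\|\cdot\|_*$.

\begin{proposition}\label{prop:loc}
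Assume $(\mathbf K)$, $(\mathbf E)$ and $(\mathbf B)$. Every $\eps$-stationary point $U$ satisfies
\[
\min_{\Pi\in\PP}\|U-\Pi\|_F\le C(d\eps)^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $\tilde G=\frac12U\{S(U)+S(U)^\top\}$ and $\tilde R=\tilde G-U^{\circ3}K$. Then $U^\top\tilde G$ is symmetric and $\|\tilde G-G(U)\|_F\le\eps$. By \eqref{eq:R} the rows of $\tilde R$ have norm at most $2\eps$. Put
\[
\sigma_{ij}=\chi_{ij}(U^{\circ3}K)=\sum_{l\ne j}\kappa_lP_{il}^2+\sum_{k\ne i}\kappa_jP_{kj}^2 .
\]
In \eqref{eq:Q} we may replace $S(U)$ by its symmetric part $U^\top\tilde G$. The form $E$ contributes at least $-3\eps\|A\|_F^2$ to the first term there. Apply Lemma~\ref{lem:test} with $X=\tilde G$ and $N=PK$. The inequality $Q_U(A)\le\eps\|A\|_F^2$ then yields, for all $i,j$,
\begin{equation}\label{eq:key}
3\kappa_jP_{ij}(1-P_{ij})^2+(3P_{ij}-1)\sigma_{ij}\le8\eps(1-P_{ij})+\chi_{ij}(\tilde R).
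\end{equation}
The right side is at most $10\eps+|\tilde Re_j|$, and $\sum_j|\tilde Re_j|\le\sqrt d\,\|\tilde R\|_F\le2d\eps$. Hence, for nonnegative weights whose row and column sums are at most one, the weighted sum of the right sides is at most $12d\eps$.

\medskip\noindent
\emph{1. The entries that are not dominant are small.}
Let $\MM=\{(i,j):P_{ij}>1/2\}$. Each row and each column contains at most one element of $\MM$. Let $\II$ and $\JJ$ be the sets of rows and of columns that contain none. Put
\[
\sigma=\sum_{(k,l)\notin\MM\cup(\II\times\JJ)}\kappa_lP_{kl}^2,\qquad
\beta=\sum_{(i,j)\in\II\times\JJ}\kappa_jP_{ij}^2(1-P_{ij}).
\]
Every term of $\sigma$ occurs in some $\sigma_{ij}$ with $(i,j)\in\MM$, and $3P_{ij}-1\ge1/2$ on $\MM$. Summing \eqref{eq:key} over $\MM$ therefore gives $\sigma\le24d\eps$.

Now sum \eqref{eq:key} over $\II\times\JJ$ with the weights $P_{ij}/(1-P_{ij})\le2P_{ij}$. Since $(1-3p)/(1-p)\le1$, we get
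\[
3\beta-\sum_{\II\times\JJ}P_{ij}\sigma_{ij}\le24d\eps .
\]
Exchanging the order of summation gives
\[
\sum_{\II\times\JJ}P_{ij}\sigma_{ij}
\le\sum_{i\in\II}\sum_l\kappa_lP_{il}^2(1-P_{il})+\sum_{j\in\JJ}\sum_k\kappa_jP_{kj}^2(1-P_{kj})
\le2\beta+\sigma .
\]
So $\beta\le48d\eps$. As $1-P_{ij}\ge1/2$ on $\II\times\JJ$, it follows that
\begin{equation}\label{eq:small}
\sum_{(i,j)\notin\MM}P_{ij}^2\le\frac{\sigma+2\beta}{\kappa_-}\le\frac{120\,d\eps}{\kappa_-}.
\end{equation}

\medskip\noindent
\emph{2. Every row has a dominant entry.}
After permuting rows and changing their signs, we may assume that $\MM$ lies on the diagonal and that the corresponding entries of $U$ are positive. Then $\II=\JJ$. Let $D$ be the diagonal matrix with $D_{ii}=0$ for $i\in\II$ and $D_{ii}=\kappa_iU_{ii}^3\ge\kappa_-/3$ otherwise. By \eqref{eq:small},
\[
\|\tilde G-D\|_F\le\kappa_+\Big(\sum_{(i,j)\notin\MM}P_{ij}^3\Big)^{1/2}+2\sqrt d\,\eps\le C\sqrt{d\eps}.
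\]
Since $U^\top\tilde G$ is symmetric, $\|DU-U^\top D\|_F\le2\|\tilde G-D\|_F$. For $i\notin\II$ and $j\in\II$ the entry $(i,j)$ of $DU-U^\top D$ equals $D_{ii}U_{ij}$. Hence, for small $c_0$,
\[
\sum_{i\notin\II,\ j\in\II}P_{ij}\le Cd\eps\le\frac12 .
\]
Suppose that $\II$ is not empty. The columns of $P$ sum to one, so $\sum_{\II\times\II}P_{ij}\ge|\II|/2$. The Cauchy--Schwarz inequality gives $\sum_{\II\times\II}P_{ij}^2\ge1/4$. For small $c_0$ this contradicts \eqref{eq:small}. Thus $U_{ii}>2^{-1/2}$ for all $i$.

\medskip\noindent
\emph{3. The total off-diagonal mass is small.}
Let $U'$ be the off-diagonal part of $U$, and put $h=\|U'\|_F^2=\sum_i(1-P_{ii})$. Then
\[
\|Y\|_*=\tr Y=\tfrac12\|U-I\|_F^2=\sum_i(1-U_{ii})\le h .
\]
Sum \eqref{eq:key} over the diagonal and use $\sum_i(1-P_{ii})^2\ge h^2/d$. This gives
\begin{equation}\label{eq:h}
\frac{3\kappa_-h^2}{2d}\le8\eps h+2\ip{\tilde R}{U'}.
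\end{equation}
Write $\tilde R=R_0+\{R(U)-R_0\}+\{\tilde G-G(U)\}$. By $(\mathbf E)$ and \eqref{eq:R},
\begin{equation}\label{eq:RU}
\ip{\tilde R}{U'}\le\eps\|U'\|_*+3\sqrt2\,\eps h+\eps\sqrt h .
\end{equation}
To bound $\|U'\|_*$ we use \eqref{eq:lyap} with $\Xi=\tilde G-K=(U^{\circ3}-I)K+\tilde R$. The nuclear norm of a matrix is at most the sum of the norms of its rows, and hence at most the sum of the absolute values of its entries. Therefore
\[
\|\Xi\|_*\le\kappa_+\Big\{\sum_i(1-U_{ii}^3)+\sum_{i\ne j}|U_{ij}|^3\Big\}+2d\eps\le4\kappa_+h+2d\eps .
\]
It follows that $\|\Omega\|_*\le C(h+d\eps)$. Since $U'=\Omega-Y+\diag(Y)$, also $\|U'\|_*\le C(h+d\eps)$.

Now \eqref{eq:h} and \eqref{eq:RU} give $h^2\le Cd\eps(h+1)$. As $d\eps\le1$, this implies $h\le C\sqrt{d\eps}$. The claim follows from $\|U-I\|_F^2\le2h$.
\end{proof}

\subsection{Contraction on the local set}

Where $G(U)+\gamma U$ is invertible, the maximizer in \eqref{eq:iter} is unique. We denote it by $\Phi(U)$.

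\begin{lemma}\label{lem:local}
Assume $(\mathbf K)$, $(\mathbf E)$ and $(\mathbf B)$, and let $\gamma\ge0$. Then $\Phi$ maps $\UU(r_0)$ into itself and is a contraction there, with factor $\rho$ in the Frobenius norm. Its fixed point $\hat U$ is the only critical point of $L$ in $\UU(r_0)$, and $\|\hat U-I\|_F\le r_\infty$, where $r_\infty=4\sqrt d\,\eps/\kappa_-$.
\end{lemma}

\begin{proof}
For small $c_0$ we have $\eps\le\kappa_-/24$ and $r_\infty\le r_0$. Let $U,V\in\UU(r)$ with $r\le r_0$. Off the diagonal, $|U_{ij}^3-V_{ij}^3|\le3r^2|U_{ij}-V_{ij}|$. On the diagonal, the identity $1-U_{ii}=|u_i-e_i|^2/2$ gives $|U_{ii}^3-V_{ii}^3|\le3r|u_i-v_i|$. With \eqref{eq:R} we obtain the uniform bound
\begin{equation}\label{eq:lip}
\|G(U)-G(V)\|_F\le(6\kappa_+r+3\eps)\|U-V\|_F\le\frac{\kappa_-}{4}\|U-V\|_F .
\end{equation}
As $G(I)=K+R_0$, this implies
\begin{equation}\label{eq:SK}
\|S(U)-K\|\le\kappa_-r_0/4+\eps+\kappa_+r_0\le\kappa_-/2 .
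\end{equation}
So all singular values of $G(U)+\gamma U=U\{S(U)+\gamma I\}$ are at least $s=\gamma+\kappa_-/2$.

We use a known perturbation bound for polar factors \citep{Li}, and recall its proof. Let $X_m=V_m\Lambda_m$, $m=1,2$, be polar decompositions with $\Lambda_m\succeq sI$. Then
\[
\ip{X_1}{V_1-V_2}=\tfrac12\tr\{(V_1-V_2)\Lambda_1(V_1-V_2)^\top\}\ge\tfrac s2\|V_1-V_2\|_F^2 .
\]
Adding the same inequality with the indices exchanged gives $\|V_1-V_2\|_F\le\|X_1-X_2\|_F/s$.

Together with \eqref{eq:lip} this yields $\|\Phi(U)-\Phi(V)\|_F\le\rho\|U-V\|_F$. Since $I$ is the polar factor of $K+\gamma I$, it also yields $\|\Phi(I)-I\|_F\le\sqrt d\,\eps/s=(1-\rho)r_\infty$. Hence
\[
\|\Phi(U)-I\|_F\le\rho\|U-I\|_F+(1-\rho)r_\infty .
\]
So $\UU(r_0)$ is invariant, and it contains a unique fixed point $\hat U$, which lies in $\UU(r_\infty)$. A point $U\in\UU(r_0)$ is fixed if and only if $S(U)+\gamma I$ is symmetric and positive definite. By \eqref{eq:SK} this holds if and only if $U$ is critical.
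\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions $(\mathbf E)$ and $(\mathbf B)$ remain true if $\eps$ is increased to $c_0/d$. By Proposition~\ref{prop:loc}, every $(c_0/d)$-stationary point is within distance $Cc_0^{1/4}$ of $\PP$. For small $c_0$ it therefore lies in $\UU_\circ$. By Lemma~\ref{lem:local}, every second order critical point has the form $\Pi\hat U$. This applies to a global maximizer, which exists by compactness. Since $L(\Pi\hat U)$ does not depend on $\Pi$, all these points are global maximizers.
\end{proof}

\section{Proof of Theorem~\ref{thm:fisher}}

We first show that the stated level set is contained in $\UU_\circ$. We have
\[
4L(I)\ge\sum_j\kappa_j-d\eps,\qquad 4L(U)\le\sum_j\kappa_j\max_iP_{ij}+d\eps .
\]
If $L(U)\ge\max L-c_0$, then $\sum_j(1-\max_iP_{ij})\le6c_0/\kappa_-\le r_0^2/2$ for small $c_0$. The column maxima of $P$ then exceed $1/2$, so they lie in distinct rows. Their positions, with the signs of the corresponding entries of $U$, define a matrix $\Pi\in\PP$ with $\|U-\Pi\|_F^2\le r_0^2$.

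The bound \eqref{eq:linear} follows from Lemma~\ref{lem:local} applied to $\Pi^\top U_k$.

For \eqref{eq:fisher}, use \eqref{eq:lyap} at $U=\hat U$ with $\Xi=G(\hat U)-K=R_0+\{G(\hat U)-G(I)\}$. We have $\|Y\|_F\le r_\infty^2/2$. By \eqref{eq:lip} with $r=r_\infty$, and by $\|R_0\|\le\eps$,
\[
\|\hat U^\top\Xi-R_0\|_F\le(6\kappa_+r_\infty+3\eps)r_\infty+\eps r_\infty\le Cd\eps^2 .
\]
Since $K\xi+\xi K=R_0-R_0^\top$, we conclude that $\|\Omega-\xi\|_F\le Cd\eps^2$. Hence $\|\hat U-I-\xi\|_F\le Cd\eps^2$, and \eqref{eq:linear} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:global} and Corollary~\ref{cor:fastica}}

\subsection{Convergence from every start}

We use the standard \L ojasiewicz argument; see \citet{ABS}. In this subsection the positive constants $c$ and $C$ may depend on $T$, $d$ and $\gamma$. Put $\Delta_k=\|\nabla F(U_{k+1})-\nabla F(U_k)\|_F$. Since $\mathcal L(U_{k+1},U_k)\ge\mathcal L(U_k,U_k)=F(U_k)$,
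\begin{equation}\label{eq:ascent}
L(U_{k+1})-L(U_k)\ge F(U_{k+1})-\mathcal L(U_{k+1},U_k)\ge c\Delta_k^2 .
\end{equation}
To justify the last inequality, let first $\gamma>3\eps$. On the convex set of matrices with rows of norm at most one, $\nabla^2F\succeq\gamma-3\eps$ and $\nabla F$ is Lipschitz, which suffices. If $\gamma=0$ and $E=0$, apply entrywise the inequality
\[
\frac{b^4-a^4}{4}-a^3(b-a)=\frac{(b-a)^2(b^2+2ab+3a^2)}{4}\ge\frac{(b^3-a^3)^2}{24},\qquad |a|,|b|\le1 .
\]
It holds because $a^2+ab+b^2$ is at most $3$ and at most $2(b^2+2ab+3a^2)$. In both cases $\nabla F$ is injective on $\OO$.

The matrix $U_k^\top\nabla F(U_{k-1})$ is symmetric. So the Riemannian gradient of $L$ at $U_k$ has norm at most $\Delta_{k-1}$. Let $L_*=\lim L(U_k)$ and $\delta_k=L_*-L(U_k)$. If some $\delta_k$ vanishes, the sequence is constant from then on by \eqref{eq:ascent}. Assume that none does.

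The gradient inequality of \citet{Loj} for an analytic function on a compact analytic manifold gives $\theta\in(0,1)$ such that $|L_*-L|^\theta\le C\|\operatorname{grad}L\|$ wherever $|L_*-L|$ is small. So $\delta_k^\theta\le C\Delta_{k-1}$ for large $k$. By concavity and \eqref{eq:ascent},
\[
\delta_k^{1-\theta}-\delta_{k+1}^{1-\theta}\ge(1-\theta)\delta_k^{-\theta}(\delta_k-\delta_{k+1})
\ge c\,\frac{\Delta_k^2}{\Delta_{k-1}}\ge c\,(2\Delta_k-\Delta_{k-1}).
\]
Summation gives $\sum_k\Delta_k<\infty$, so $\nabla F(U_k)$ converges. By compactness and injectivity $U_k$ converges to some $U_*$. This point is critical because $\Delta_k\to0$.

The gradient inequality also shows that the critical values of $L$ are isolated, hence finite in number. Let $g>0$ be the smallest gap between two of them. If $U_*$ is not a global maximizer, then by Theorem~\ref{thm:main} there are points arbitrarily close to $U_*$ with a larger value of $L$. A sequence started at such a point increases to a critical value of at least $L(U_*)+g$. So it leaves the neighbourhood $\{L<L(U_*)+g/2\}$ for good. This proves part (a).

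For Corollary~\ref{cor:fastica} put $V_k=U_kZ^k$ and $|K|=KZ$. Then $U_k^{\circ3}K=V_k^{\circ3}|K|Z^{k+1}$. Hence $V_{k+1}=U_{k+1}Z^{k+1}$ maximizes $\ip{V_k^{\circ3}|K|}{\cdot}$, and part (a) applies to $(V_k)$.

\subsection{Almost every start}

We follow the stable manifold argument of \citet{Lee}. By Schur's inequality and \eqref{eq:R},
\[
\|G(U)\|\le\kappa_++\sqrt d\,\eps<\gamma .
\]
So $G(U)+\gamma U$ is always invertible, and $\Phi$ is analytic on $\OO$. Also $\gamma>3\eps$, so every sequence converges to a fixed point of $\Phi$.

Let $U$ be a fixed point. Then $\Lambda=S(U)+\gamma I$ is symmetric and positive definite. Suppose that the derivative of $\Phi$ at $U$ maps $UA$ to $UA'$. The matrix $\Phi(V)^\top\nabla F(V)$ is symmetric for every $V$. Differentiating at $V=U$ shows that $-A'\Lambda+U^\top\nabla^2F(U)[UA]$ is symmetric. This means that
\[
\ip{A''}{A'\Lambda}=\ip{UA''}{\nabla^2F(U)[UA]}\qquad\text{for all skew }A''.
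\]
The two sides define positive definite operators $\mathcal A$ and $\mathcal B$ on the skew matrices, and $A'=\mathcal A^{-1}\mathcal BA$. By \eqref{eq:Q}, the quadratic form of $\mathcal B-\mathcal A$ is $Q_U$. So the derivative of $\Phi$ is invertible at every fixed point. If $U$ is not a global maximizer, then $Q_U$ takes a positive value by Theorem~\ref{thm:main}, and the derivative has an eigenvalue larger than one.

Each of the two components of $\OO$ contains a fixed point $\Pi\hat U$. By analyticity the derivative of $\Phi$ is therefore invertible outside a closed null set. Hence preimages of null sets under $\Phi$ are null.

The center-stable manifold theorem \citep[Theorem III.7]{Shub} states the following. Suppose that the derivative of a smooth local diffeomorphism at a fixed point has an eigenvalue of modulus larger than one. Then the point has a neighbourhood such that all forward orbits staying in it lie in a submanifold of positive codimension.

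Countably many such neighbourhoods cover the fixed points that are not global maximizers. Let $\mathcal N$ be the union of the corresponding submanifolds. A sequence that converges to one of these points eventually lies in $\mathcal N$. So it starts in the null set $\bigcup_k\Phi^{-k}(\mathcal N)$. Every other sequence converges to a global maximizer, and eventually $L(U_k)\ge\max L-c_0$. Theorem~\ref{thm:fisher} completes the proof of part (b).\qed

\section{Deviation bounds for the sample cumulant}\label{sec:dev}

This section proves Proposition~\ref{prop:sample}. Constants depend only on $\nu$ and $\kappa_-$; note that $|\kappa_j|\le C$. Put $\eta=\sqrt{(d+\xx)/n}$. In both parts $n\ge(d+\xx)^3$, so that $(d+\xx)^2/n\le\eta$ and $\sqrt d\,\eta\le1$.

We use the following inequality; see \citet{HMO} and \citet[Theorem 3.1]{KC}. Let $r\in\{\frac12,1,\frac32,2\}$, and let $\zeta_t$ be independent and centered with $\|\zeta_t\|_{L^q}\le q^r$ for all $q\ge2$. Then
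\begin{equation}\label{eq:weibull}
\Big\|\sum_ta_t\zeta_t\Big\|_{L^q}\le C\Big(\sqrt q\,|a|+q^r\max_t|a_t|\Big),\qquad q\ge2 .
\end{equation}

\medskip\noindent
\emph{1. Moments of the factors.}
Let
\[
m(u)=\EE\ip uf^4=\sum_j\kappa_j\ip{e_j}{u}^4+3|u|^4,\qquad \hat m(u)=\frac1n\sum_t\ip u{f_t}^4 .
\]
For $k=1,2,3$ let $\Gamma_k$ be the sample cross covariance matrix of $f_t^{\circ k}$ and $f_t$.

Fix unit vectors $a,b$ and put $\phi_k=\ip{a}{f^{\circ k}-\EE f^{\circ k}}$. By \eqref{eq:weibull}, $\|\phi_k\|_{L^q}\le Cq^{k/2}$. So the variables $\phi_k$, $\phi_k\ip bf$ and $\ip af^4$ have $L^q$ norms at most $Cq^2$. Apply \eqref{eq:weibull} to their sample means, with $r=2$ and $q=10(d+\xx)$. By Markov's inequality each sample mean is within $C\eta$ of its expectation, except with probability $e^{-q}$.

Now take a union bound over $a,b$ in a $1/8$-net of the sphere with at most $17^d$ points. The norm of a linear, bilinear or quartic form is at most twice its maximal absolute value on the net. So with probability at least $1-e^{-\xx}$,
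\begin{equation}\label{eq:event}
|\bar f|\le C\eta,\qquad\|\hat m-m\|\le C\eta,\qquad
\big\|\Gamma_k-\diag\big(\EE f^{\circ(k+1)}\big)\big\|\le C\eta\quad(k=1,2,3).
\end{equation}
The rest of the proof takes place on this event.

\medskip\noindent
\emph{2. Centering.}
Let $\tilde m(u)=n^{-1}\sum_t\ip u{f_t-\bar f}^4$ and $E_1=\tilde m-m$. For unit $u$, Minkowski's inequality gives $|\tilde m(u)^{1/4}-\hat m(u)^{1/4}|\le|\bar f|$. Hence $\|E_1\|\le C\eta$.

The matrix with entries $\tilde m(e_i,e_i,e_i,e_j)$ is the sample cross covariance of $(f_t-\bar f)^{\circ3}$ and $f_t$. Expanding the cube shows that it equals
\[
\Gamma_3-3\diag(\bar f)\Gamma_2+3\diag(\bar f)^2\Gamma_1 .
\]
The corresponding matrix for $m$ is $\diag(\EE f^{\circ4})=K+3I$. By \eqref{eq:event}, the matrix with entries $E_1(e_i,e_i,e_i,e_j)$ has spectral norm at most $C\eta$.

\medskip\noindent
\emph{3. Whitening.}
Let $W=\Gamma_1^{-1/2}$. For large $C_1$ it is well defined and $\|W-I\|\le C\eta$. Since $\hat\Sigma=\Psi\Gamma_1\Psi^\top$, the matrix $O=\hat\Sigma^{-1/2}\Psi W^{-1}$ is orthogonal, and $z_t=OW(f_t-\bar f)$. In the frame $O$ we therefore have $T(u)=\tilde m(Wu)-3|u|^4$, that is,
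\[
E(u)=\{m(Wu)-m(u)\}+E_1(Wu).
\]
This gives $\|E\|\le C\eta$. The term in braces contributes to $R_0$ the matrix
\[
\big\{W^{\circ3}K+3\diag(W^2)W\big\}W-(K+3I).
\]
Its spectral norm is at most $C\eta$, because $\|W^{\circ3}-I\|\le(1+\|W-I\|)^3-1$ by Schur's inequality. The contribution of $E_1(W\cdot)$ differs from that of $E_1$ by at most $C\eta^2$ in each row. So it differs by at most $C\sqrt d\,\eta^2\le C\eta$ in spectral norm. Thus $(\mathbf E)$ holds with $\eps=C_2\eta$, whatever the signs of the $\kappa_j$.

In case (a), $d\eps\le C_2/\sqrt{C_1}\le c_0$ for large $C_1$, and Theorem~\ref{thm:main} applies. A local maximizer $U$ in the original coordinates satisfies $UO=\Pi\hat U$ for some $\Pi\in\PP$. Hence $U\hat\Sigma^{-1/2}\Psi=\Pi\hat UW$, and
\[
\|\hat UW-I\|_F\le\|\hat U-I\|_F+\sqrt d\,\|W-I\|\le C\sqrt d\,\eta .
\]

\medskip\noindent
\emph{4. The JADE criterion.}
In the frame $O$,
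\[
T^J(u)=\sum_j\kappa_j^2\ip{e_j}u^4+2\sum_j\kappa_j\ip{e_j}u^2E(u,u,e_j,e_j)+\|E(u,u,\cdot,\cdot)\|_F^2 .
\]
The second form on the right has norm at most $C\eps$. Its matrix of entries at $(e_i,e_i,e_i,e_j)$ is $K\{\diag(R_0)+R_0\}$, which has spectral norm at most $C\eps$. The third form has norm at most $d\eps^2$. So the rows of its matrix have norm at most $d\eps^2$, and the spectral norm is at most $d^{3/2}\eps^2$. Hence $T^J$ satisfies $(\mathbf E)$ with $\eps^J=C(\eta+d^{3/2}\eta^2)$. If $n\ge C_1(d+\xx)^{7/2}$ and $C_1$ is large, then $d\eps^J$ is as small as $(\mathbf B)$ requires. This proves (b).\qed

\end{document}
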